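\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Short Proofs for Chromatic and Pseudometric-Weighted\\ Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation Clustering (CC) asks for a partition that contradicts as few pairwise similarity labels as possible. In \emph{pseudometric-weighted CC} the labels carry penalties that obey the triangle inequality, and in \emph{Chromatic CC} they carry colors. Fan, Lee and Lee showed that pivoting rounds the standard LP relaxations of these problems within factors $10/3$ and $2.15$. We give short, self-contained proofs of both guarantees. For pseudometric weights we keep their algorithm and derive the factor $10/3$ from three linear inequalities. For the chromatic problem we change the rounding probabilities and obtain the factor $16-8\sqrt3<2.144$ in about a page, with no numerical verification and no appeal to the $2.06$-approximation for ordinary CC. If that approximation is taken as known, the same argument rounds the standard chromatic LP within $2.06$.
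\end{abstract}

\section{Introduction}

In \emph{Correlation Clustering} (CC)~\cite{BBC}, each pair of objects is labeled similar or dissimilar. A partition pays for every similar pair that it separates and every dissimilar pair that it keeps together. The number of clusters is unrestricted.

Two extensions let the labels say more. In \emph{Chromatic Correlation Clustering} (CCC)~\cite{Bonchi}, similarities come in several colors, and each cluster must commit to one color. In \emph{pseudometric-weighted CC}, each pair has its own penalty, and the penalties satisfy the triangle inequality. Fan, Lee and Lee~\cite{FLL} obtained a $2.15$-approximation for the first problem and a $10/3$-approximation for the second. Their algorithms are simple, but the analyses are long. This paper gives short ones.

\subsection{Related Works}

The standard LP for CC has integrality gap at least $2$~\cite{CGW}. Ailon, Charikar and Newman~\cite{ACN} rounded it within $2.5$ by pivoting, with an analysis that treats one triangle at a time. Chawla, Makarychev, Schramm and Yaroslavtsev~\cite{CMSY} passed the LP values through rounding functions and reached $2.06$, at the price of a much longer analysis.

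For CCC, the factors $4$~\cite{Anava}, $3$~\cite{Klodt} and $2.5$~\cite{Xiu} preceded the $2.15$ of~\cite{FLL}. For pseudometric weights, the first constant factor is due to Charikar and Gao~\cite{CG}. Fan, Lee and Lee also showed that their framework of analysis cannot go below $10/3$ for pseudometric weights or reach $2.11$ for CCC. A preprint of Shihab, Akter and Sharma~\cite{SAS} states a factor of $2.06$ for a chromatic LP with additional constraints. We do not use it.

Better ratios come from the \emph{cluster LP}~\cite{Cao}: $1.387$ for CC~\cite{GS}, $2+\varepsilon$~\cite{Abbasi} and $1.64$~\cite{LFL} for CCC, and $2+\varepsilon$ for pseudometric weights~\cite{FLL26}. These algorithms must first solve an LP of exponential size approximately, which takes substantial work, and their guarantees are not relative to the standard LP. The last of them calls the $10/3$-approximation as its first step.

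\subsection{Our Results}

\paragraph{Our Contributions.}
All guarantees bound the expected cost against the standard LP, as in~\cite{FLL}.
\begin{itemize}
\item For \emph{pseudometric-weighted CC}, we reprove the factor $10/3$ for exactly the algorithm of~\cite{FLL} (Theorem~\ref{thm:w}).
\item For \emph{CCC}, we prove the factor $16-8\sqrt3<2.15$ (Theorem~\ref{thm:c}). The LP and the algorithm are those of~\cite{Xiu,FLL}, except for the rounding probabilities.
\end{itemize}
Neither proof relies on a cited result. For completeness we also rederive the two lower bounds of~\cite{FLL}, using their test triangles (Theorems~\ref{thm:wlb} and~\ref{thm:clb}). The upper bounds do not depend on these. Finally, Corollary~\ref{cor} combines our proof with~\cite{CMSY} to give the factor $2.06$ for CCC.

\paragraph{Technical Overview.}
For pseudometric weights it is enough to show that any two edges of a triangle pay for themselves together~\cite{FLL}. This is immediate unless one of the two is a short positive edge. Such an edge is rounded deterministically, which leaves very little to compute.

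For CCC, the difficulty lies in the \emph{neutral} edges, whose color differs from the color chosen for their endpoints. Earlier algorithms round such an edge by its LP value in the chosen color. We use its value $\ell$ in its \emph{own} color, and follow the edge with probability $q=\ell-\frac12$. A budget of $2\ell$ pays for violating the edge and leaves $2q$. A negative edge followed with probability $q$ has the same budget $2q$, so the two types can be analyzed together. We also use a piecewise linear function for positive edges. One identity then settles all triangles with two positive edges, and only the all-positive triangle needs a factor above~$2$.

\paragraph{Paper Organization.}
Sections~\ref{sec:pre} and~\ref{sec:alg} recall the relaxations and the algorithms. Section~\ref{sec:round} fixes the probabilities, Section~\ref{sec:analysis} contains the proofs, and Section~\ref{sec:con} concludes.

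\section{Preliminaries}\label{sec:pre}

The graph is always complete, with vertex set $V$ and edge set $E=\binom V2$. A \emph{length function} is a vector $x\in[0,1]^E$ with $x_{uv}\le x_{uz}+x_{zv}$ for all distinct $u,v,z$. The letters $a,b,c$ denote the three edges of a triangle.

\subsection{Pseudometric-weighted Correlation Clustering}

We are given a partition $E=E^+\uplus E^-$ and weights $w_e\ge0$ that satisfy the triangle inequality. A clustering pays $w_e$ for each positive edge between clusters and each negative edge inside a cluster. The standard relaxation is
\begin{equation}\tag{wCC-LP}\label{wlp}
\text{minimize}\quad\sum_{e\in E^+}w_ex_e+\sum_{e\in E^-}w_e(1-x_e)
\quad\text{over length functions }x.
\end{equation}

\subsection{Chromatic Correlation Clustering Problem}

We are given a set $L$ of colors and a labeling $\phi:E\to L\cup\{\gamma\}$, where $\gamma$ means ``dissimilar''. A solution is a clustering with a color from $L$ on each cluster. An edge of color $k\in L$ costs $1$ unless it lies inside a cluster of color $k$. An edge labeled $\gamma$ costs $1$ if it lies inside a cluster. The standard relaxation has a length function $x^k$ for each color $k$, and vertex variables $x_u^k\in[0,1]$:
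\begin{align}
\text{minimize}\quad&\sum_{\phi(e)\ne\gamma}x_e^{\phi(e)}+\sum_{\phi(e)=\gamma}\ \sum_{k\in L}(1-x_e^k)\tag{CCC-LP}\label{clp}\\
\text{subject to}\quad&x_{uv}^k\ge\max\{x_u^k,x_v^k\}\qquad(uv\in E,\ k\in L),\label{dom}\\
&\textstyle\sum_{k\in L}(1-x_u^k)=1\qquad(u\in V).\label{dist}
\end{align}
An integral solution sets $x_u^k$ or $x_e^k$ to $0$ if $u$ or $e$ lies inside a cluster of color $k$, and to $1$ otherwise. Both relaxations have polynomial size.

\section{Approximation Algorithm}\label{sec:alg}

Both algorithms use the pivoting routine of~\cite{ACN,CMSY}. It takes a \emph{joining probability} $q_e\in[0,1]$ for each edge. We write $p_e=1-q_e$.

\begin{algorithm}[ht]
\caption{\textsc{LP-Pivot}}
\begin{algorithmic}
\State $U\gets V$.
\While{$U\neq\emptyset$}
\State Draw $z$ uniformly from $U$ and start a cluster $C=\{z\}$.
\State Put each $u\in U\setminus\{z\}$ into $C$ independently with probability $q_{uz}$.
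\State Output $C$ and set $U\gets U\setminus C$.
\EndWhile
\end{algorithmic}
\end{algorithm}

For pseudometric weights this is the whole rounding. For CCC, following Xiu et al.~\cite{Xiu}, we first form the \emph{color classes} $S_k=\{u:x_u^k<\frac12\}$. They are disjoint by~\eqref{dist}.

\begin{algorithm}[ht]
\caption{\textsc{LP-CCC}}
\begin{algorithmic}
\State Output each vertex outside $\bigcup_kS_k$ as a singleton, with any color.
\State For each $k\in L$, run \textsc{LP-Pivot} on $S_k$ and give its clusters the color $k$.
\end{algorithmic}
\end{algorithm}

Inside $S_k$ we abbreviate $x_e^k$ to $x_e$. An edge inside $S_k$ is \emph{positive} ($+$) if its label is $k$, \emph{negative} ($-$) if its label is $\gamma$, and \emph{neutral} ($\circ$) otherwise. A neutral edge is violated however $S_k$ is partitioned.

\section{Rounding Functions}\label{sec:round}

\subsection{Pseudometric-weighted Correlation Clustering}

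We use the function of~\cite{FLL}, which is the same for both signs:
\begin{equation}\label{qw}
q_e=\begin{cases}1,&x_e<\frac25;\\[2pt]\max\{0,\,1-\frac53x_e\},&x_e\ge\frac25.\end{cases}
\end{equation}

\subsection{Chromatic Correlation Clustering}

Inside $S_k$ we set
\begin{equation}\label{qc}
q_e=\begin{cases}
\min\{1,\max\{0,\,2-4x_e\}\},&e\text{ positive};\\[2pt]
1-x_e,&e\text{ negative};\\[2pt]
x_e^{\phi(e)}-\frac12,&e\text{ neutral}.
\end{cases}
\end{equation}
The last value is a probability. Indeed, as observed in~\cite{Xiu}, constraints~\eqref{dom} and~\eqref{dist} give
\begin{equation}\label{own}
x_e^{\phi(e)}\ge x_u^{\phi(e)}\ge1-x_u^k>\tfrac12
\qquad\text{for each endpoint $u$ of a neutral edge $e$.}
\end{equation}

\subsection{Comparison with Prior Work}

\textbf{Pseudometric-weighted CC:} The analysis of~\eqref{qw} in~\cite{FLL} invokes a lemma of~\cite{CMSY} to reduce to tight triangles and corner points. It then works through seven regions with three tables. Our proof treats an arbitrary triangle directly.

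\medskip\noindent
\textbf{Chromatic CC:} The algorithm of~\cite{FLL} rounds positive edges by the piecewise quadratic function of~\cite{CMSY}, and neutral edges by a two-piece function of $x_e^k$. Four of the ten sign patterns are imported from~\cite{CMSY}. The other six are treated separately, one with the help of a plot and another by numerical minimization of a cubic. With~\eqref{qc}, three short arguments cover all ten patterns.

\section{Triple-based Analysis}\label{sec:analysis}

Fix a target factor $\alpha$. Give each edge an LP charge $\ell_e\ge0$ and two coefficients as follows.
\begin{center}
\begin{tabular}{llccr}
\toprule
Type&Violated when&$\ell_e$&$A_e$&$s_e$\\
\midrule
positive&its endpoints are separated&$x_e$&$\alpha\ell_e-1$&$1$\\
negative&its endpoints are together&$1-x_e$&$\alpha\ell_e$&$-1$\\
neutral&always&$x_e^{\phi(e)}$&$\alpha\ell_e-1$&$0$\\
\bottomrule
\end{tabular}
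\end{center}
In a triangle with edges $a,b,c$, define the \emph{gain} of $a$ by
\[
g_a=A_aD_{bc}+s_aq_bq_c,\qquad\text{where}\quad D_{bc}=q_b+q_c-q_bq_c=1-p_bp_c,
\]
and define $g_b$ and $g_c$ symmetrically. We will often use $\max\{q_b,q_c\}\le D_{bc}\le q_b+q_c$. Both $A_e$ and the gains are nondecreasing in $\alpha$. The next lemma is the charging argument of~\cite{ACN,CMSY}.

\begin{lemma}\label{lem:pivot}
Suppose that $A_e+s_eq_e\ge0$ for every edge, and that every triangle satisfies
\begin{equation}\label{tri}
w_ag_a+w_bg_b+w_cg_c\ge0.
\end{equation}
Then the expected weight of the edges violated by \textsc{LP-Pivot} is at most $\alpha\sum_ew_e\ell_e$.
\end{lemma}

\begin{proof}
The fate of an edge $e$ is decided in the first round that removes one of its endpoints. In that round, credit $e$ with $\alpha\ell_e$, less $1$ if it is violated. The credit equals $A_e$ if exactly one endpoint enters the new cluster, and $A_e+s_e$ if both do.

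Consider a round with remaining set $U$, and an edge $e$ inside $U$. If the pivot is an endpoint of $e$, the expected credit of $e$ in this round is $A_e+s_eq_e$. Otherwise it is the gain of $e$ in the triangle that $e$ forms with the pivot. So the expected weighted credit of the round is
\[
\frac1{|U|}\Bigl(2\sum_{e\text{ in }U}w_e(A_e+s_eq_e)+\sum_{\text{triangles in }U}(w_ag_a+w_bg_b+w_cg_c)\Bigr)\ge0.
\]
There are at most $|V|$ rounds. Their total weighted credit is $\alpha\sum_ew_e\ell_e$ minus the violated weight.
\end{proof}

The two lower bounds below limit what~\eqref{tri} can certify for a \emph{length-based rule}. In such a rule $q_e$ depends only on the type of $e$ and on $x_e$. It equals $1$ on positive edges of length $0$, and $0$ on negative edges of length $1$. Instances with a single edge show that every finite ratio requires these two values.

\subsection{Pseudometric-weighted Correlation Clustering}

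The following reduction is from~\cite{FLL}.

\begin{lemma}\label{lem:pair}
Inequality~\eqref{tri} holds for all pseudometric weights if and only if every two of $g_a,g_b,g_c$ have a nonnegative sum.
\end{lemma}

\begin{proof}
For necessity, take the weights $(1,1,0)$ and their permutations. For sufficiency, twice the left side of~\eqref{tri} equals
\[
(w_a+w_b-w_c)(g_a+g_b)+(w_b+w_c-w_a)(g_b+g_c)+(w_c+w_a-w_b)(g_c+g_a).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{FLL}]\label{thm:wlb}
If a length-based rule satisfies~\eqref{tri} for all signs in $\{+,-\}$, all length functions and all pseudometric weights, then $\alpha\ge10/3$.
\end{theorem}

\begin{proof}
Otherwise, by monotonicity, we may assume $3\le\alpha<10/3$. Let $q(x)$ be the joining probability of a positive edge of length $x$. We apply $g_a+g_b\ge0$ to three choices of $(x_a,x_b,x_c)$.

Let $x<1/\alpha$. The positive triangle $(0,x,x)$ has $g_a\le0$ and $g_b=\alpha x-1+q(x)$, so $q(x)>0$. The positive triangle $(x,x,2x)$ has $g_a=g_b\le q(x)(\alpha x-1+q(2x))$. Hence $q(y)\ge1-\alpha y/2>0$ for all $y<2/\alpha$.

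Now let $1-2/\alpha<x<2/\alpha$. The triangle $(x,1,1-x)$ with signs $(+,-,+)$ has $g_a+g_b=q(1-x)(\alpha x-1-q(x))$. Thus $\alpha x\ge1+q(x)\ge2-\alpha x/2$, which means $\alpha x\ge4/3$. Letting $x$ decrease to $1-2/\alpha$ gives $\alpha\ge10/3$, a contradiction.
\end{proof}

\begin{theorem}[\cite{FLL}]\label{thm:w}
For every feasible solution of~\eqref{wlp}, \textsc{LP-Pivot} with the probabilities~\eqref{qw} has expected cost at most $10/3$ times the value of the solution.
\end{theorem}

\begin{proof}
Let $\alpha=10/3$, and call $e$ \emph{short} if $x_e<2/5$. We use three facts:
\begin{align}
\alpha x_e&\ge2p_e&&\text{for every }e,\label{W1}\\
\alpha(1-x_e)&\ge1+q_e+p_e/3&&\text{if }q_e>0,\label{W2}\\
A_e&\ge q_e&&\text{unless $e$ is a short positive edge.}\label{W3}
\end{align}
To check them, note that a short edge has $q_e=1$ and $\alpha(1-x_e)>2$. Any other edge has $\alpha x_e\ge4/3$ and $q_e\le1/3$. It also has $\alpha x_e\ge2p_e$, with equality if $q_e>0$, in which case $\alpha(1-x_e)=4/3+2q_e$. This gives~\eqref{W1}, \eqref{W2}, and~\eqref{W3} for positive edges. For negative edges, \eqref{W3} is trivial if $q_e=0$ and follows from~\eqref{W2} otherwise.

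The condition $A_e+s_eq_e\ge0$ follows from~\eqref{W1} for positive edges and from~\eqref{W3} for negative edges. By Lemmas~\ref{lem:pivot} and~\ref{lem:pair}, it remains to show $g_a+g_b\ge0$. If neither $a$ nor $b$ is a short positive edge, then~\eqref{W3} gives
\[
g_a+g_b\ge(q_aq_c-q_bq_c)+(q_bq_c-q_aq_c)=0.
\]
So let $a$ be short and positive. Then $q_a=1$, and
\[
g_a=(\alpha x_a-1)D_{bc}+q_bq_c,\qquad g_b=A_b+s_bq_c.
\]
\begin{itemize}
\item If $b$ is also short and positive, then $g_a+g_b=\alpha(x_a+x_b)-2p_c\ge\alpha x_c-2p_c\ge0$ by~\eqref{W1}.
\item If $b$ is negative and $q_c>0$, then $x_b\le x_a+x_c$ and~\eqref{W2} give $g_b\ge1+p_c/3-\alpha x_a$. Since $\alpha x_a-1<1/3$, we get $g_a+g_b\ge p_c/3-(\alpha x_a-1)p_bp_c\ge0$.
\item Otherwise $s_bq_c=q_c$ and~\eqref{W3} applies to $b$, so $g_b\ge q_b+q_c\ge D_{bc}\ge-g_a$.\qedhere
\end{itemize}
\end{proof}

\subsection{Chromatic Correlation Clustering}

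All weights are now $1$, and we write $G=g_a+g_b+g_c$. The framework of~\cite{FLL} uses a length-based rule, and replaces the charge of a neutral edge by the lower bound $\max\{\frac12,1-x_a,1-x_b,1-x_c\}$.

\begin{theorem}[\cite{FLL}]\label{thm:clb}
If $G\ge0$ for all triangles in that framework, then $\alpha>2.11$.
\end{theorem}

\begin{proof}
By monotonicity it suffices to rule out $\alpha=2.11$. Let $q$ be the joining probability of a positive edge of length $\frac14$, and $r$ that of a neutral edge of length $\frac12$.

The triangle $(\frac12,\frac12,1)$ with signs $(\circ,\circ,-)$ has $G=r(0.11-r)$, so $r\le0.11$. The positive triangle $(0,\frac14,\frac14)$ has $G=2(q^2-0.4725)$, so $q>0.68$. Then $(\frac14,\frac14,\frac12)$ with signs $(+,+,\circ)$ has
\[
G=0.22q-0.5825q^2+2r(1.4725q-0.4725)\le-0.5825q^2+0.54395q-0.10395.
\]
The right side equals $-0.003412$ at $q=0.68$ and decreases from there, a contradiction.
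\end{proof}

The rule~\eqref{qc} is not length-based, because a neutral edge reads the variable of its own color.

\begin{theorem}\label{thm:c}
For every feasible solution of~\eqref{clp}, \textsc{LP-CCC} with the probabilities~\eqref{qc} has expected cost at most $16-8\sqrt3$ times the value of the solution. In particular, it is a $2.15$-approximation for CCC.
\end{theorem}

\subsection{Proof for Theorem~\ref{thm:c}}

An edge that lies inside no color class has its endpoints separated. If its label is $\gamma$, it costs nothing. If it has color $k$, then some endpoint is outside $S_k$, so $x_e^k\ge\frac12$ by~\eqref{dom}. Thus these edges cost at most twice their terms in the LP objective.

For an edge inside a class, $\ell_e$ is at most its term in the objective. It therefore suffices to verify the hypotheses of Lemma~\ref{lem:pivot} inside each class $S_k$. By monotonicity we may verify them with a smaller factor. \emph{We take $\alpha=2$ until the last step of Section~\ref{sec:ppp}.}

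Put $t_e=1-2x_e$. For a positive edge, $q_e$ is $2t_e$ truncated to $[0,1]$. Hence
\begin{equation}\label{C1}
A_e=-t_e\ge-q_e\ \text{ if $e$ is positive},\qquad A_e=2q_e\ \text{ otherwise}.
\end{equation}
In particular $A_e+s_eq_e\ge0$ for every edge. It remains to show $G\ge0$.

\subsubsection{Triangles with at most one positive edge}\label{sec:one}

Let $a$ be the positive edge if there is one, and otherwise an edge with the largest joining probability. By~\eqref{C1},
\[
g_b+g_c\ge(2q_bq_a-q_aq_c)+(2q_cq_a-q_aq_b)=q_a(q_b+q_c).
\]
If $a$ is positive, then $g_a\ge-q_aD_{bc}\ge-q_a(q_b+q_c)$. If not, then $g_a\ge-q_bq_c\ge-q_aq_b$. In both cases $G\ge0$.

\subsubsection{$(+,+,\circ)$ and $(+,+,-)$ Triangles}\label{sec:two}

Let $a$ and $b$ be the positive edges. By~\eqref{C1},
\[
g_a=q_bq_c-t_a(q_b+p_bq_c),\qquad g_b=q_aq_c-t_b(q_a+p_aq_c),\qquad g_c=2q_cD_{ab}+s_cq_aq_b.
\]
Adding these, and using $2D_{ab}=q_a+q_b+q_ap_b+q_bp_a$, we obtain the identity
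\begin{equation}\label{id}
G=q_c\bigl[p_b(q_a-t_a)+p_a(q_b-t_b)\bigr]+q_b(2q_c-t_a)+q_a(2q_c-t_b)+s_cq_aq_b.
\end{equation}
The square bracket is nonnegative by~\eqref{C1}.

Suppose that $c$ is neutral, and let $u$ be the endpoint it shares with $a$. By~\eqref{own} and~\eqref{dom}, $x_c^{\phi(c)}\ge1-x_u^k\ge1-x_a$, which says $2q_c\ge t_a$. Likewise $2q_c\ge t_b$. Since $s_c=0$, every term of~\eqref{id} is nonnegative.

Suppose that $c$ is negative. The triangle inequality $x_c\le x_a+x_b$ says $2q_c\ge t_a+t_b$. A positive edge has $q_e=0$ or $q_e\le2t_e$, so $q_et_e\ge q_e^2/2$. Therefore
\[
G\ge q_bt_b+q_at_a-q_aq_b\ge\tfrac12(q_a-q_b)^2\ge0.
\]

\subsubsection{$(+,+,+)$ Triangles}\label{sec:ppp}

Order the edges so that $x_a\le x_b\le x_c$. If $x_a\ge\frac14$, then all three edges have $t_e\le q_e/2$. So $g_a\ge q_bq_c-\frac12q_a(q_b+q_c)$, and this bound and its two symmetric versions sum to zero.

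Now let $x_a<\frac14$, so that $q_a=1$. Here we take $\alpha=16-8\sqrt3$, which satisfies $\alpha>2$ and $\alpha-2=\alpha^2/32$. Write $Q=q_b$ and $R=q_c$, so that $0\le R\le Q\le1$. The gains are
\[
g_a=(\alpha x_a-1)D_{bc}+QR,\qquad g_b=\alpha x_b-1+R,\qquad g_c=\alpha x_c-1+Q.
\]
Since $x_aD_{bc}\ge(x_c-x_b)Q$,
\[
G=\alpha(x_aD_{bc}+x_b+x_c)-2+2QR\ \ge\ \alpha\bigl[(1-Q)x_b+(1+Q)x_c\bigr]-2+2QR.
\]
If $R=1$, then $Q=1$ and $G\ge0$. Otherwise~\eqref{qc} gives $x_c\ge(2-R)/4$. It also gives $x_b\ge(2-Q)/4$ unless $Q=1$, in which case the coefficient of $x_b$ vanishes. Substituting,
\[
G\ge\alpha-2-\frac\alpha4\bigl[Q(1-Q)+R(1+Q)\bigr]+2QR.
\]
The right side is affine in $R\in[0,Q]$, so we check the two endpoints. At $R=0$ it is at least $\alpha^2/32-\alpha/16>0$. At $R=Q$ it equals
\[
\frac{\alpha^2}{32}-\frac{\alpha Q}2+2Q^2=2\Bigl(Q-\frac\alpha8\Bigr)^2\ge0.
\]
This proves Theorem~\ref{thm:c}.\qed

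\subsection{A $2.06$-Approximation for CCC}

This subsection is the only one that uses an outside result. Chawla et al.\ prove the following~\cite[Theorem~2 and Section~2.2 of the arXiv version]{CMSY}. Let negative edges have $q_e=1-x_e$, and let positive edges have $q_e=1-f^+(x_e)$, where
\[
f^+(x)=\Bigl(\min\Bigl\{1,\max\Bigl\{0,\frac{x-0.19}{0.5095-0.19}\Bigr\}\Bigr\}\Bigr)^2.
\]
Then $G\ge0$ at $\alpha=2.06$ for every triangle with signs in $\{+,-\}$ and every length function.

\begin{corollary}\label{cor}
If the first line of~\eqref{qc} is replaced by $q_e=1-f^+(x_e)$, then \textsc{LP-CCC} has expected cost at most $2.06$ times the value of the given solution of~\eqref{clp}.
\end{corollary}

\begin{proof}
We have $f^+(x)\le x/0.5095\le2x$, so positive edges still satisfy $q_e\ge t_e$, and~\eqref{C1} still holds. No other property of their probabilities was used in the edge condition, in Section~\ref{sec:one}, or in the neutral case of Section~\ref{sec:two}. These arguments cover every triangle with a neutral edge, already at $\alpha=2$. The cited result covers the remaining triangles.
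\end{proof}

\section{Conclusion}\label{sec:con}

The factors $10/3$ and $2.15$ both have proofs that can be checked by hand in about a page. For CCC, rounding a neutral edge by its own LP variable makes every triangle that contains it satisfy the triple inequality with factor $2$. The loss above $2$ then comes entirely from triangles that already occur in ordinary CC. In particular, the integrality gap of~\eqref{clp} is at most $2.06$, so the bound $2.11$ is a limit of the length-based framework and not of the relaxation. We do not know whether the standard relaxations can be rounded within their known gap lower bounds, which are $2$ for CC and CCC~\cite{CGW} and $3$ for pseudometric weights~\cite{CMSY}.

\end{document}
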